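\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{construction}[thm]{Construction}
\newtheorem{problem}{Open Problem}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\Fq}{{\mathbb F_q}}
\newcommand{\Fqn}{{\mathbb F_{q^n}}}
\newcommand{\C}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cl}{cl}

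\title{Regular fat linear sets and cyclic $q$-Steiner systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $(r,i)$-regular fat linear set has $r$ points of weight $i$, and its other points have weight one. For $i<n$ we describe the points of weight $i$ of every such set in $\PG(k-1,q^n)$, apart from a number of exceptions bounded independently of $k$. They form disjoint scattered linear sets indexed by the orbits of a cyclic subspace code of minimum distance at least $2i-2$, and every such code occurs. For $2<i<n$ it follows that the maximum rank is within $n$ of $nk/2$, unless there is a $q$-Steiner system $S_q(2,i,n)$ invariant under a Singer cycle. If there is one, the maximum rank exceeds $(1/2+\eps)nk$ for large $k$. We also find the order of magnitude of the number of values that $r$ can take. The method extends to rank-metric codes with prescribed weights. It determines the largest dimension of a long three-weight code up to an additive constant, except in the presence of a nontrivial $q$-Steiner system.
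\end{abstract}

\noindent\textbf{Keywords:} Linear set, Rank-metric code, Cyclic subspace code, $q$-Steiner system

\noindent\textbf{MSC Classification:} 51E20, 51E10, 05B25, 94B05

\section{Introduction}

Linear sets entered finite geometry through the work of Lunardon \cite{Lun}, and they now serve as a common language for problems on blocking sets, semifields and codes; see \cite{Pol}. A linear set $L_U$ in $\PG(k-1,q^n)$ is given by an $\Fq$-subspace $U$ of $\F_{q^n}^k$. Each of its points has a weight, namely the dimension in which it meets $U$. A basic problem is to find how large the rank $\rho=\dim U$ can be, and what $U$ looks like, when the weights are restricted.

The model result is due to Blokhuis and Lavrauw \cite{BL}: if all weights equal one, then $\rho\le nk/2$. This bound is attained whenever $nk$ is even (see \cite{CMPZ}). Mannaert, Santonastaso, and Zullo \cite{MSZ} obtained a similar bound for clubs, where a single point has larger weight. Smaldore, Zanella, and Zullo \cite{SZZ} placed both families in the class of $(r,i)$-\emph{regular fat linear sets}, in which $r$ points, the \emph{fat points}, have weight $i$ and the others have weight one. They gave the first examples with $r,i>2$ and proved the bound $\rho\le nki/(i+1)$. They also raised the questions of existence and classification, and remarked that examples with arbitrary $r$ could be hard to find. Qiu, Smaldore, Wang, Zanella, and Zullo \cite{QSWZZ} then constructed examples whose fat points form a union of subgeometries, and characterized them among those of rank $ki$ under a spanning assumption.

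Through duality, these are also questions on rank-metric codes with few weights. One-weight codes were classified by Randrianarisoa \cite{Ran}, and two-weight codes are governed by scattered subspaces \cite{ZPSS,DDPZ}. Regular fat linear sets correspond to codes with the three weights $n-i$, $n-1$, $n$. De Beule, Demuys, Polverino, and Zullo \cite{DDPZ} recently obtained field reduction theorems for codes whose two largest weights differ by at least two. These do not apply to regular fat linear sets.

In this paper we treat regular fat linear sets of arbitrary rank, with $i<n$. We attach to each of them a cyclic subspace code in $\Fqn$ of minimum distance at least $2i-2$. With fewer than $q^{3n}$ exceptions, the fat points form disjoint scattered linear sets, one for each orbit of this code (Theorem~\ref{t:structure}). Conversely, every such code occurs, with nearly the largest rank that it allows (Theorem~\ref{t:realization}).

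Our main result, Theorem~\ref{t:rank}, concerns the maximum rank $M(k)$ of an $(r,i)$-regular fat linear set with $r\ge1$ and $2<i<n$. If there is no cyclic $q$-Steiner system $S_q(2,i,n)$, then
\[
\frac{nk-n+1}{2}\le M(k)\le\frac{nk+2n-i-3}{2}\qquad\text{for all }k\ge3 .
\]
This is the case for every $q$ when $n\not\equiv1,i\pmod{i(i-1)}$. If such a system does exist, then $M(k)>(1/2+\eps)nk$ for some $\eps>0$ and all large $k$. Thus the Blokhuis--Lavrauw bound holds for regular fat linear sets up to an additive constant \emph{if and only if} the cyclic Steiner system does not exist. The exceptional case occurs for $(q,n,i)=(2,13,3)$. We further show that, for fixed $q$, $n$ and $i$, only $\Theta((\log x)^\gamma)$ integers $r\le x$ occur, where $\gamma$ is the largest number of orbits of a cyclic code as above (Theorem~\ref{t:r}). Finally, we extend the dichotomy to codes with prescribed weights, and in particular to all three-weight codes (Theorems~\ref{t:missing} and~\ref{t:three}).

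These results have counterparts in the theory of set systems with restricted intersections, from which we borrow the idea of a family closed under intersection; see Deza, Erd\H os, and Frankl \cite{DEF}, Frankl \cite{Fra}, F\"uredi \cite{Fur}, and the survey \cite{Kup}. Subspace designs were previously derived from rank-metric codes in \cite{ACRW,BR}. There the blocks are supports of codewords in the coordinate space, and hypotheses on the dual code are needed. Our blocks lie in the field $\Fqn$, and they are forced by the weights and the size of the code alone.

\subsection{Organization of the paper}

Section~\ref{s:prelim} collects the definitions and the known results that we use. Section~\ref{s:structure} contains the structure theorem. In Section~\ref{s:constructions} we prove its converse and draw the consequences for the rank and for $r$. Section~\ref{s:codes} deals with general codes with few weights. Section~\ref{s:conclusions} states what remains open.

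\subsection{Notation}

Let $q$ be a prime power and $n\ge2$. Unless another field is named, subspaces and dimensions are over $\Fq$, and a \emph{$j$-subspace} is a $j$-dimensional subspace of $\Fqn$. We put $[j]=(q^j-1)/(q-1)$. Constants in $O(\cdot)$ and $\Theta(\cdot)$ depend only on $q$ and $n$.

For a subspace $U$ of $\F_{q^n}^k$, the \emph{linear set} $L_U=\{\la u\ra_{\Fqn}\colon u\in U\setminus\{0\}\}$ has \emph{rank} $\dim U$. For $v\in\F_{q^n}^k$ and a subspace $X$ of $\Fqn$, define
\[
S(v)=\{a\in\Fqn\colon av\in U\},\qquad U_X=\{v\in\F_{q^n}^k\colon X\subseteq S(v)\}.
\]
The \emph{weight} of the point $\la v\ra_{\Fqn}$ is $\dim S(v)$. Note that $S(\lambda v)=\lambda^{-1}S(v)$ for $\lambda\in\F_{q^n}^*$. A linear set is \emph{scattered} if all of its points have weight one.

\section{Regular fat linear sets, cyclic packings and codes}\label{s:prelim}

\begin{defn}\cite{SZZ}
Let $i\ge2$. The linear set $L_U$ is \emph{$(r,i)$-regular fat} if $r$ of its points have weight $i$, all the others have weight one, and weight one occurs. For $r=1$ it is called an \emph{$i$-club}.
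\end{defn}

\subsection{Cyclic packings and $q$-Steiner systems}

\begin{defn}
A family of subspaces of $\Fqn$ is \emph{cyclic} if it is invariant under multiplication by $\F_{q^n}^*$. A \emph{cyclic packing} is a cyclic family of $i$-subspaces, any two of which meet in dimension at most one. A \emph{$q$-Steiner system} $S_q(t,i,n)$ is a family of $i$-subspaces such that each $t$-subspace lies in exactly one member.
\end{defn}

A cyclic packing is the same as a cyclic subspace code of minimum distance at least $2i-2$; we allow the empty one. Its orbits of full length are the orbits of Sidon spaces \cite{RRT,Zul}. A cyclic $S_q(2,i,n)$ is a cyclic packing that covers every $2$-subspace.

For a nonzero subspace $S$, the set $H(S)=\{\lambda\in\Fqn\colon\lambda S\subseteq S\}$ is a subfield of $\Fqn$. The next two lemmas are known (cf.\ \cite{QSWZZ} and \cite{BNW}, respectively), and we include their short proofs.

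\begin{lem}\label{l:stabilizer}
If $S$ belongs to a cyclic packing by $i$-subspaces, then either $H(S)=\Fq$, or $H(S)=\F_{q^i}$ and $S$ is a scalar multiple of $\F_{q^i}$.
\end{lem}
\begin{proof}
Let $H=H(S)\ne\Fq$, and suppose that $x,y\in S$ are independent over $H$. Then $\lambda=y/x\notin H$, so $\lambda S\neq S$. But $S\cap\lambda S$ contains $Hy$, which has dimension at least two. Hence $S$ is one-dimensional over $H$.
\end{proof}

By counting, an $S_q(t,i,n)$ can exist only if
\begin{equation}\label{e:div}
\qbin{i-j}{t-j}\ \text{ divides }\ \qbin{n-j}{t-j}\qquad\text{for }0\le j<t .
\end{equation}

\begin{lem}\label{l:congruence}
For $t=2$, the conditions \eqref{e:div} hold if and only if $n\equiv1$ or $i\pmod{i(i-1)}$.
\end{lem}
\begin{proof}
The conditions read $[i-1]\mid[n-1]$ and $[i][i-1]\mid[n][n-1]$. Recall that $\gcd([x],[y])=[\gcd(x,y)]$. So the first condition means $i-1\mid n-1$. The second gives $[i]\mid[u][u']$, where $u=\gcd(i,n)$ and $u'=\gcd(i,n-1)$. If $u,u'<i$, then $u+u'\le i$ and $[u][u']<[u+u']\le[i]$, a contradiction. Hence $i\mid n$ or $i\mid n-1$. The converse holds because $[i]$ and $[i-1]$ are coprime.
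\end{proof}

We quote two existence theorems. They are needed only to show that the exceptional cases of our results occur.

\begin{thm}\cite{BEOVW}\label{t:BEOVW}
There is a cyclic $S_2(2,3,13)$.
\end{thm}

Such a system has $195\cdot8191$ members. Since $8191=2^{13}-1$ is prime, they form $195$ orbits.

\begin{thm}\cite{KSS}\label{t:KSS}
Fix $q$ and $1\le t<i$. For all sufficiently large $n$ satisfying \eqref{e:div}, there is an $S_q(t,i,n)$.
\end{thm}

\subsection{Codewords as linear maps}

We identify a vector $(v_1,\ldots,v_m)\in\F_{q^n}^m$ with the map
\[
f\in\Hom_{\Fq}(\Fqn,\F_q^m),\qquad f(a)=\big(\Tr_{q^n/q}(av_1),\ldots,\Tr_{q^n/q}(av_m)\big).
\]
The rank weight of the vector is the rank of $f$, and we call $\dim\ker f$ the \emph{corank} of $f$. Multiplication by $\lambda\in\Fqn$ becomes $(\lambda f)(a)=f(\lambda a)$.

Let $\K$ be a field with $\Fq\subseteq\K\subseteq\Fqn$. A \emph{$\K$-linear code of length $m$} is a $\K$-subspace $\C$ of $\Hom_{\Fq}(\Fqn,\F_q^m)$. It may also be regarded as a code of any greater length. Its dimension $N$ is always taken over $\Fq$, and the \emph{coranks of $\C$} are those of its nonzero words. For a subspace $X$ of $\Fqn$, let $\C(X)=\{f\in\C\colon X\subseteq\ker f\}$. This is the kernel of restriction to $X$, so
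\begin{equation}\label{e:basic}
\dim\C(X)\ge N-m\dim X .
\end{equation}

The following is the correspondence used in \cite{MSZ,SZZ}, written in terms of kernels.

\begin{prop}\label{p:dictionary}
\begin{enumerate}[$(i)$]
\item Let $L_U\subseteq\PG(k-1,q^n)$ have rank $\rho$ and no point of weight $n$. For $v\in\F_{q^n}^k$ define $f_v\colon\Fqn\to\F_{q^n}^k/U$ by $f_v(a)=av+U$. Then $v\mapsto f_v$ is an $\Fqn$-isomorphism onto a code $\C_U$ of length $nk-\rho$, and $\ker f_v=S(v)$. In particular,
\begin{equation}\label{e:UX}
\dim U_X\ge nk-(nk-\rho)\dim X .
\end{equation}
\item Let $\C\cong\F_{q^n}^k$ be an $\Fqn$-linear code of length $m$, and put $U=\C(\la1\ra_{\Fq})$. Then $\dim U\ge nk-m$, and $S(f)=\ker f$ for all $f\in\C$.
\end{enumerate}
\end{prop}
\begin{proof}
In $(i)$ we have $f_{\lambda v}=\lambda f_v$, and $f_v=0$ only if $S(v)=\Fqn$, that is, only if $v=0$. In $(ii)$, $af\in U$ if and only if $f(a)=0$. Both inequalities are instances of \eqref{e:basic}.
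\end{proof}

\section{The structure of regular fat linear sets}\label{s:structure}

Throughout this section $L_U$ is an $(r,i)$-regular fat linear set of rank $\rho$ in $\PG(k-1,q^n)$, with $2\le i<n$. If $X$ is a $2$-subspace, then every nonzero $v\in U_X$ has $\dim S(v)=i$. So $U_X$ is a space of linear maps of constant rank. We need a bound on the dimension of such a space that does not involve the codomain. The double counting below is a standard tool for constant rank spaces; compare \cite{DGMS,Gow}.

\begin{lem}\label{l:constant}
Let $\cM$ be a space of $\Fq$-linear maps defined on a $\nu$-dimensional space $E$. Assume that the kernels of the nonzero elements of $\cM$ all have dimension $c$, and that they are not all equal. Then $\dim\cM\le2\nu-c-1$.
\end{lem}
\begin{proof}
Factoring out the common kernel lowers $\nu$ and $c$ by the same amount, and this can only lower $2\nu-c-1$. So we may assume that $\cM_x=\{A\in\cM\colon Ax=0\}$ is a proper subspace of $\cM$ for every $x\ne0$. Since the kernels are not all equal, $1\le c\le\nu-1$.

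Fix $x\neq0$. Let $\mathcal H$ be a hyperplane of $\cM$ containing $\cM_x$, and let $\mathcal H'\ne\mathcal H$ be a coset of $\mathcal H$. For $y\in E$, the difference $|\cM_y\cap\mathcal H|-|\cM_y\cap\mathcal H'|$ equals $|\cM_y|$ if $\cM_y\subseteq\mathcal H$, and is zero otherwise. Summing over $y$, we get
\[
|\cM_x|\le\sum_{A\in\mathcal H}|\ker A|-\sum_{A\in\mathcal H'}|\ker A|=q^\nu-q^c .
\]
Hence $\dim\cM_x\le\nu-1$ for every $x\neq0$.

Put $d=\dim\cM$. Counting the pairs $(A,x)$ with $A\ne0$, $x\ne0$ and $Ax=0$ gives
\[
(q^d-1)(q^c-1)\le(q^\nu-1)(q^{\nu-1}-1)=q^{2\nu-1}-q^\nu-q^{\nu-1}+1 .
\]
If $d\ge2\nu-c$, the left side is at least $q^{2\nu}-q^{2\nu-c}-q^c+1\ge q^{2\nu-1}-q^{\nu-1}+1$, a contradiction.
\end{proof}

\begin{defn}
A $2$-subspace $X$ is \emph{mixed} if $S(v)\ne S(v')$ for some nonzero $v,v'\in U_X$. The \emph{skeleton} $\cS_U$ of $U$ is the set of all $i$-subspaces $S$ such that $U_S\ne\{0\}$ and $S$ contains no mixed $2$-subspace. A fat point $\la v\ra_{\Fqn}$ is \emph{exceptional} if $S(v)\notin\cS_U$.
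\end{defn}

Since $S(\lambda v)=\lambda^{-1}S(v)$, both $\cS_U$ and the set of mixed $2$-subspaces are cyclic. In particular, being exceptional does not depend on the generator $v$.

\begin{lem}\label{l:mixed}
If $X$ is mixed, then $\dim U_X\le2n-i-3$.
\end{lem}
\begin{proof}
The maps $f_v$ with $0\ne v\in U_X$ induce maps on $\Fqn/X$ with kernels $S(v)/X$. Apply Lemma~\ref{l:constant} with $\nu=n-2$ and $c=i-2$.
\end{proof}

\begin{thm}\label{t:structure}
Let $S_1,\ldots,S_g$ represent the orbits of $\cS_U$ under $\F_{q^n}^*$. Put $W_j=U_{S_j}$ and $H(S_j)=\F_{q^{h_j}}$.
\begin{enumerate}[$(i)$]
\item The skeleton $\cS_U$ is a cyclic packing. Hence $h_j\in\{1,i\}$, and $h_j=i$ for at most one $j$.
\item The non-exceptional fat points form the disjoint union $L_{W_1}\cup\cdots\cup L_{W_g}$. Each $W_j$ is an $\F_{q^{h_j}}$-subspace, and $L_{W_j}$ is scattered over $\F_{q^{h_j}}$.
\item The number $r_0$ of exceptional points is less than $q^{3n-i-4}$, and it is zero if $i=2$. Moreover,
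\begin{equation}\label{e:r}
r=r_0+\sum_{j=1}^g\frac{q^{\dim W_j}-1}{q^{h_j}-1}.
\end{equation}
\item If $2\rho\ge nk+2n-i-2$, then $\cS_U$ is a cyclic $S_q(2,i,n)$. In this case $r_0=0$, $\dim W_j\ge2\rho-nk$ for all $j$, and $\rho\le2nk/3$.
\end{enumerate}
\end{thm}
\begin{proof}
No weight exceeds $i$. So if $\dim S=i$, then $S(v)=S$ for every nonzero $v\in U_S$.

$(i)$ If two distinct members $S,S'$ of $\cS_U$ contain a $2$-subspace $X$, then $U_X$ contains $U_S$ and $U_{S'}$. So $X$ is mixed, against the definition of $\cS_U$. The assertions on $h_j$ follow from Lemma~\ref{l:stabilizer}.

$(ii)$ The orbit of $S(v)$ depends only on the point $P=\la v\ra_{\Fqn}$. It is the orbit of $S_j$ if and only if some generator $v'$ of $P$ has $S(v')=S_j$, that is, if and only if $P\in L_{W_j}$. This gives the disjoint union. For $0\neq v\in W_j$ and $\lambda\in\F_{q^n}^*$, we have $\lambda v\in W_j$ if and only if $\lambda^{-1}S_j=S_j$. Therefore $W_j\cap\la v\ra_{\Fqn}=H(S_j)v$.

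$(iii)$ Let $P=\la v\ra_{\Fqn}$ be exceptional. Then $S(v)$ contains a mixed $2$-subspace $X$. Replacing $v$ with $xv$ and $X$ with $x^{-1}X$, where $0\ne x\in X$, we may assume $1\in X$. There are $[n-1]$ two-dimensional subspaces through $1$. By Lemma~\ref{l:mixed}, each mixed one accounts for at most $[2n-i-3]$ points. Thus $r_0\le[n-1][2n-i-3]<q^{3n-i-4}$. For $i=2$, no $2$-subspace is mixed. Formula \eqref{e:r} follows from $(ii)$.

$(iv)$ By \eqref{e:UX}, every $2$-subspace $X$ satisfies
\[
\dim U_X\ge2\rho-nk>2n-i-3\ge0 .
\]
By Lemma~\ref{l:mixed}, no $2$-subspace is mixed, so $r_0=0$. For $0\ne v\in U_X$, the space $S=S(v)$ belongs to $\cS_U$ and contains $X$, and $U_X=U_S$. Together with $(i)$, this shows that $\cS_U$ is a cyclic $S_q(2,i,n)$ and that $\dim W_j\ge2\rho-nk$. Finally, choose $x\in\Fqn\setminus S$ and put $Y=X+\la x\ra_{\Fq}$. Then $U_Y=\{0\}$, and \eqref{e:UX} gives $3\rho-2nk\le0$.
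\end{proof}

\section{Constructions}\label{s:constructions}

We now prove a converse of Theorem~\ref{t:structure}. The fat points are supplied by a product of subspaces. The rank is then raised by adding points of weight one. For use in Section~\ref{s:codes}, both steps are stated for $\K$-linear codes.

\subsection{Prescribing the skeleton}

For $\K=\Fqn$, the following is the block product of \cite{QSWZZ}, which generalizes constructions in \cite{SZZ,Zul}.

\begin{construction}\label{c:product}
Let $S_1,\ldots,S_g$ be proper subspaces of $\Fqn$, let $k_1,\ldots,k_g$ be positive integers, and put $k_0=k_1+\cdots+k_g$. Let $T_1,\ldots,T_{k_0}$ be the list in which $S_j$ is repeated $k_j$ times. For $v\in\K^{k_0}$ define
\[
f_v\colon\Fqn\to\bigoplus_{l=1}^{k_0}\Fqn/T_l,\qquad f_v(a)=(av_l+T_l)_l .
\]
These maps form a $\K$-linear code $\C_0$ of length $\sum_jk_j(n-\dim S_j)$, and
\begin{equation}\label{e:kernel}
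\ker f_v=\bigcap_{l\colon v_l\ne0}v_l^{-1}T_l .
\end{equation}
If $X\subseteq\lambda^{-1}S_j$ with $\lambda\in\K^*$, then $\dim\C_0(X)\ge k_j$. To see this, take the vectors $v$ with entries in $\lambda\Fq$ that are supported on the copies of $S_j$. For $\K=\Fqn$ we have $\C_0=\C_{U_0}$, where $U_0=S_1^{k_1}\times\cdots\times S_g^{k_g}$.
\end{construction}

The second step is a greedy argument of Gilbert--Varshamov type. The point is that words of large corank already present in the code \emph{improve} the bound.

\begin{lem}\label{l:extension}
Let $\C_0$ be a $\K$-linear code of length $m$, let $h=[\K:\Fq]$ and $1\le t\le n$. Assume that $\dim\C_0(X)\ge e$ for every $t$-subspace $X$. Let $N$ be a multiple of $h$ with
\[
\dim\C_0\le N\le tm+e-t(n-t)-2+h .
\]
Then $\C_0$ lies in a $\K$-linear code $\C$ of length $m$ and dimension $N$ such that every word of $\C\setminus\C_0$ has corank less than $t$.
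\end{lem}
\begin{proof}
Let $\C\supseteq\C_0$ have the last property, with $\dim\C\le N-h$. It suffices to enlarge $\C$ by one dimension over $\K$.

For a $t$-subspace $X$, the restrictions to $X$ of the words of $\C$ form a space $\C|_X$ of dimension at most $\dim\C-e\le tm-t(n-t)-2$. So a uniformly random $B\in\Hom_{\Fq}(\Fqn,\F_q^m)$ satisfies $B|_X\in\C|_X$ with probability at most $q^{-t(n-t)-2}$. The number of $t$-subspaces is less than $4q^{t(n-t)}\le q^{t(n-t)+2}$. Hence there is a $B$ with $B|_X\notin\C|_X$ for all $X$.

Suppose that $f+\lambda B$ vanishes on a $t$-subspace $X$, where $f\in\C$ and $\lambda\in\K^*$. Then $\lambda^{-1}f+B$ vanishes on $\lambda X$, against the choice of $B$. So the sum $\C+\K B$ is direct, and all of its new words have corank less than $t$.
\end{proof}

\begin{prop}\label{p:embedding}
Let $L_{U_0}\subseteq\PG(k_0-1,q^n)$ have no point of weight $n$, and assume that $\dim(U_0)_X\ge e\ge0$ for every $2$-subspace $X$. Let $k>2k_0$, and regard $\F_{q^n}^{k_0}$ as a subspace of $\F_{q^n}^k$. For every integer $\rho$ with
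\[
\dim U_0<\rho\le\frac{nk+e-n+2}{2},
\]
there is a $\rho$-dimensional subspace $U$ of $\F_{q^n}^k$ such that $U\cap\F_{q^n}^{k_0}=U_0$ and all points of $L_U$ outside $\PG(k_0-1,q^n)$ have weight one. There is at least one such point, and the range for $\rho$ is not empty.
\end{prop}
\begin{proof}
Put $m=\lceil(nk-e+n-2)/2\rceil$. Then $nk-m=\lfloor(nk+e-n+2)/2\rfloor>nk_0$, so the range is not empty. Since $e\le\dim U_0$, we have $m\ge nk_0-\dim U_0$. Thus $\C_0=\C_{U_0}$ may be regarded as a code of length $m$.

We have $nk\le2m+e-n+2$. So Lemma~\ref{l:extension} applies with $\K=\Fqn$, $t=2$ and $N=nk$. Identify the resulting code $\C$ with $\F_{q^n}^k$ in such a way that $f_v$ corresponds to $v$ for all $v\in\F_{q^n}^{k_0}$. By Proposition~\ref{p:dictionary}, the subspace $U'=\C(\la1\ra_{\Fq})$ has dimension at least $nk-m$. It meets $\F_{q^n}^{k_0}$ in $U_0$, and it gives weight at most one to each point outside $\PG(k_0-1,q^n)$. Any $U$ of dimension $\rho$ with $U_0\subsetneq U\subseteq U'$ is as required.
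\end{proof}

\begin{thm}\label{t:realization}
Let $2\le i<n$, and let $\cS$ be a nonempty cyclic packing by $i$-subspaces, with orbit representatives $S_1,\ldots,S_g$ and $H(S_j)=\F_{q^{h_j}}$. Let $k_1,\ldots,k_g$ be positive integers with sum $k_0$, and put
\[
e=\begin{cases}\min_jh_jk_j&\text{if $\cS$ is an $S_q(2,i,n)$,}\\0&\text{otherwise.}\end{cases}
\]
If $k>2k_0$ and $ik_0<\rho\le(nk+e-n+2)/2$, then $\PG(k-1,q^n)$ contains a regular fat linear set of rank $\rho$ with skeleton $\cS$, with no exceptional point, and with $\dim W_j=h_jk_j$ for all $j$. Conversely, every regular fat linear set with these three properties has rank at most $(nk+e)/2$.
\end{thm}
\begin{proof}
Let $U_0=S_1^{k_1}\times\cdots\times S_g^{k_g}$. By \eqref{e:kernel}, for $v\ne0$ the space $S(v)$ is an intersection of members of $\cS$. So either $\dim S(v)\le1$, or all of these members coincide with $S(v)$. In particular, $S(v)=S_j$ if and only if $v$ is supported on the copies of $S_j$ and has its entries in $H(S_j)$. It follows that no $2$-subspace $X$ is mixed. Moreover, $(U_0)_X$ has dimension $h_jk_j$ if $X$ lies in a member of the $j$-th orbit, and is zero if $X$ lies in no member of $\cS$. Now apply Proposition~\ref{p:embedding}. The resulting $U$ satisfies $U_X=(U_0)_X$ whenever $\dim X\ge2$, and the first assertion follows.

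For the converse, \eqref{e:UX} shows that it suffices to find a $2$-subspace $X$ with $\dim U_X=e$. If $\cS$ is a Steiner system, take $X\subseteq S_j$ with $h_jk_j=e$. Then $U_X=W_j$, because $X$ is not mixed. Otherwise take $X$ in no member of $\cS$. A nonzero vector of $U_X$ would give an exceptional point, so $U_X=\{0\}$.
\end{proof}

\subsection{The maximum rank}

\begin{thm}\label{t:rank}
Let $2<i<n$, and let $M(k)$ be the largest rank of an $(r,i)$-regular fat linear set with $r\ge1$ in $\PG(k-1,q^n)$.
\begin{enumerate}[$(i)$]
\item If there is no cyclic $S_q(2,i,n)$, then for all $k\ge3$,
\[
\frac{nk-n+1}{2}\le M(k)\le\frac{nk+2n-i-3}{2}.
\]
This holds in particular when $n\not\equiv1,i\pmod{i(i-1)}$.
\item If there is a cyclic $S_q(2,i,n)$ with $g$ orbits, then for all $k\ge\max\{6,2g+1\}$,
\[
\frac{nk}{2}+\frac{k}{4g}-\frac n2\le M(k)\le\frac{2nk}{3}.
\]
\end{enumerate}
\end{thm}
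\begin{proof}
$(i)$ The upper bound is Theorem~\ref{t:structure}$(iv)$. For the lower bound, apply Proposition~\ref{p:embedding} with $k_0=1$, $e=0$ and any $i$-subspace $U_0$. This gives an $i$-club of rank $\lfloor(nk-n+2)/2\rfloor$. The last assertion follows from Lemma~\ref{l:congruence}.

$(ii)$ By Theorem~\ref{t:structure}$(iv)$, either $\rho\le2nk/3$ or $\rho<nk/2+n$, and $nk/2+n\le2nk/3$ for $k\ge6$. For the lower bound, apply Theorem~\ref{t:realization} with all $k_j$ equal to $w=\lfloor(k-1)/(2g)\rfloor$. Then $e\ge w\ge k/(2g)-1$, and we obtain a rank of at least $(nk+w-n+1)/2$.
\end{proof}

\begin{cor}\label{c:equivalence}
Let $2<i<n$. A cyclic $S_q(2,i,n)$ exists if and only if, for some $k$ and $r$, there is an $(r,i)$-regular fat linear set of rank at least $(nk+2n-i-2)/2$ in $\PG(k-1,q^n)$.
\end{cor}

\begin{rem}
Take $q=2$ and $i=3$. For $n=11$, $12$ and $14$ we have $M(k)\le nk/2+n-3$. For $n=13$, Theorem~\ref{t:BEOVW} gives
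\[
M(k)\ge\frac{13k}{2}+\frac{k}{780}-\frac{13}{2}\qquad\text{for all }k\ge391 .
\]
\end{rem}

\begin{rem}
The upper bound in Theorem~\ref{t:rank}$(i)$ is smaller than the bound $nki/(i+1)$ of \cite{SZZ} for all $k\ge4$. For $i=n-1$ and $n(k-1)$ even, it is attained by the clubs of rank $n(k-1)/2+i$ constructed in \cite{MSZ}.
\end{rem}

\subsection{The number of fat points}

For $i=2$, every union of orbits of $2$-subspaces is a cyclic packing. In this case Theorems~\ref{t:structure} and~\ref{t:realization} list exactly the values of $r$ that occur for some $k$: they are the sums \eqref{e:r} with $r_0=0$. For larger $i$ they give these values up to the bounded term $r_0$. As a consequence, very few integers occur.

\begin{thm}\label{t:r}
Let $2\le i<n$, and let $\gamma\ge0$ be the largest number of orbits of a cyclic packing by $i$-subspaces of $\Fqn$. Let $R(x)$ be the number of integers $r$ with $1\le r\le x$ such that an $(r,i)$-regular fat linear set exists in $\PG(k-1,q^n)$ for some $k$. Then
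\[
R(x)=\Theta\big((\log x)^\gamma\big)\qquad\text{as }x\to\infty .
\]
In particular, $r$ is unbounded if and only if $i\mid n$ or $\Fqn$ contains a Sidon space of dimension $i$.
\end{thm}
\begin{proof}
The sum in \eqref{e:r} has at most $\gamma$ terms. At most $2(1+\log_qx)$ positive integers up to $x$ have the form of such a term. So $R(x)\le q^{3n}(3+2\log_qx)^\gamma$.

If $\gamma=0$, the lower bound holds because $i$-clubs exist. Otherwise take a cyclic packing with $\gamma$ orbits. Choose multiples $0\le y_1<\cdots<y_\gamma$ of $i$, and put $k_j=1+y_j/h_j$. By Theorem~\ref{t:realization}, the number $r=a_1+\cdots+a_\gamma$ occurs, where $a_j=1+q^{h_j}+q^{2h_j}+\cdots+q^{y_j}$. Since $a_j<2q^{y_j}$ and $q^i\ge4$, we have
\[
q^{y_j}\le a_1+\cdots+a_j<3q^{y_j}<q^{y_j+i}.
\]
Hence $r$ determines $y_\gamma$, then $a_\gamma$, then $y_{\gamma-1}$, and so on. Also $r\le x$ whenever $y_\gamma\le\log_q(x/3)$. Counting the choices of the $y_j$ gives the lower bound. The last assertion restates $\gamma\ge1$, by Lemma~\ref{l:stabilizer}.
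\end{proof}

\section{Codes with few weights}\label{s:codes}

For a general set of weights, the spaces $\C(X)$ need not have constant rank. The following notion replaces the skeleton. It is a linear counterpart of the intersection structure that F\"uredi \cite{Fur} extracts from a set system.

\begin{defn}
Let $\C$ be a $\K$-linear code. A subspace $S\ne\Fqn$ is \emph{closed} if the space $\{f(x)\colon f\in\C(S)\}$ has dimension at least $n$ for every $x\in\Fqn\setminus S$.
\end{defn}

\begin{lem}\label{l:closed}
Let $\C$ have length $m$ and dimension $N$.
\begin{enumerate}[$(i)$]
\item Every closed subspace is the kernel of a nonzero word of $\C$.
\item The family of closed subspaces is invariant under $\K^*$ and closed under intersection.
\item If $N\ge tm+n^2$, then every subspace $X$ with $\dim X\le t$ lies in a closed subspace, and hence in a smallest one, $\cl(X)$.
\end{enumerate}
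\end{lem}
\begin{proof}
$(i)$ Let $S$ be closed. There are fewer than $q^n$ elements $x\notin S$, and each of them is killed by at most $q^{-n}|\C(S)|$ words of $\C(S)$. So some word of $\C(S)$ kills none of them.

$(ii)$ Invariance is clear. Let $S,S'$ be closed and $x\notin S\cap S'$, say $x\notin S$. Since $\C(S\cap S')\supseteq\C(S)$, the values at $x$ of the words of $\C(S\cap S')$ span a space of dimension at least $n$.

$(iii)$ By \eqref{e:basic}, $\dim\C(X)\ge n^2$. If a proper subspace $Y$ is not closed, then $\dim\C(Y+\la x\ra_{\Fq})\ge\dim\C(Y)-(n-1)$ for some $x\notin Y$. Start from $X$ and adjoin such elements for as long as possible. There are at most $n$ steps, so the dimension of the subcode stays positive. As $\C(\Fqn)=\{0\}$, the process ends at a closed subspace.
\end{proof}

\subsection{The first missing corank}

Let $D$ be a subset of $\{0,\ldots,n-1\}$ containing $0$, and let $t$ be the least positive integer not in $D$. Denote by $N_\K(D,m)$ the largest dimension of a $\K$-linear code of length $m$ whose coranks lie in $D$. A \emph{$D$-cover} is a $\K^*$-invariant family of subspaces of $\Fqn$, closed under intersection and with dimensions in $D$, such that every $t$-subspace lies in a member.

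\begin{thm}\label{t:missing}
If there is no $D$-cover, then $|N_\K(D,m)-tm|\le n^2$ for all $m$. If there is one, then there exists $\eps>0$ such that $N_\K(D,m)\ge(t+\eps)m-n^2$ for all $m$.
\end{thm}
\begin{proof}
If a code with coranks in $D$ has dimension at least $tm+n^2$, then its closed subspaces form a $D$-cover, by Lemma~\ref{l:closed}.

For the lower bounds, let $\C_0$ be a code of length $m$ with coranks in $D$, such that $\dim\C_0(X)\ge e$ for all $t$-subspaces $X$. Apply Lemma~\ref{l:extension} with the largest multiple $N$ of $h$ that satisfies its upper bound, or keep $\C_0$ if its dimension is already larger. In either case,
\[
N_\K(D,m)\ge tm+e-t(n-t)-1\ge tm+e+1-n^2 .
\]
The zero code allows $e=0$, which proves the first assertion.

Given a $D$-cover, let $S_1,\ldots,S_g$ represent its orbits under $\K^*$, and put $\mu=\sum_j(n-\dim S_j)$. If $m\ge\mu$, apply Construction~\ref{c:product} with all $k_j$ equal to $\lfloor m/\mu\rfloor$. By \eqref{e:kernel}, the coranks of the resulting code lie in $D$. So $e=\lfloor m/\mu\rfloor$ is allowed for every $m$, and we may take $\eps=1/\mu$.
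\end{proof}

Let $D=\{0,\ldots,t-1\}\cup\{i\}$ with $t<i<n$. The $i$-dimensional members of a $D$-cover form a $\K^*$-invariant $S_q(t,i,n)$. Conversely, such a system together with all subspaces of dimension less than $t$ is a $D$-cover. For $\K=\Fq$ the invariance is automatic, and Theorem~\ref{t:KSS} turns the dichotomy into an arithmetic condition.

\begin{cor}\label{c:matrices}
Fix $q$ and $2\le t<i$, and let $n$ be sufficiently large. Consider the spaces of $n\times m$ matrices over $\Fq$ whose nonzero elements have rank $n-i$ or rank greater than $n-t$. If \eqref{e:div} fails, their largest dimension is $tm+O(1)$. If \eqref{e:div} holds, it is at least $(t+\eps)m$ for some $\eps>0$ and all large $m$. For $t=2$, the second case occurs exactly when $n\equiv1$ or $i\pmod{i(i-1)}$.
\end{cor}

\subsection{Codes with $s$ weights}

A code with $s$ nonzero weights has dimension at most $sm+O(1)$, as also follows from Delsarte's theory \cite{Del}. We show that the coefficient $s$ drops to $s-1$ unless the code carries a $q$-analog of a perfect matroid design, in the sense of \cite{BCIJS}. This is the rank-metric form of the divisibility theorem of Deza, Erd\H os, and Frankl \cite{DEF}.

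\begin{thm}\label{t:sweights}
Let $0\le l_0<\cdots<l_{s-1}<l_s=n$. Let $\C$ be a $\K$-linear code of length $m$ and dimension $N$ with coranks in $\{l_0,\ldots,l_{s-1}\}$. Then $N<sm+n^2$. If $N\ge(s-1)m+n^2$, then the following hold.
\begin{enumerate}[$(i)$]
\item The smallest closed subspace has dimension $l_0$.
\item If $T$ is closed of dimension $l_j$, where $j\le s-2$, and $x\notin T$, then exactly one closed subspace of dimension $l_{j+1}$ contains $T$ and $x$.
\item $(l_1-l_0)\mid(l_2-l_1)\mid\cdots\mid(l_s-l_{s-1})$.
\end{enumerate}
\end{thm}
\begin{proof}
Assume $N\ge tm+n^2$, and put $T_0=\cl(\{0\})$. For $0\le j<t$, choose any $x_{j+1}\notin T_j$ and put $T_{j+1}=\cl(\la x_1,\ldots,x_{j+1}\ra_{\Fq})$. This is a strictly increasing chain of $t+1$ closed subspaces. By Lemma~\ref{l:closed}$(i)$, $t\le s-1$, which proves $N<sm+n^2$.

Now let $t=s-1$. Then $\dim T_j=l_j$ for every such chain, and $(i)$ follows. Given a closed subspace $T$, choose the elements $x_1,x_2,\ldots$ in $T$ for as long as possible. Since $T_{s-1}$ has the largest possible dimension, we reach $T=T_j$ for some $j$. If $j\le s-2$, continue with $x_{j+1}=x$. Then $T_{j+1}$ has dimension $l_{j+1}$, and it lies in every closed subspace containing $T$ and $x$. This proves $(ii)$.

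Finally, put $T_s=\Fqn$. For $j\le s-2$, the closed subspaces of dimension $l_{j+1}$ between $T_j$ and $T_{j+2}$ induce a spread of $T_{j+2}/T_j$. Hence $l_{j+1}-l_j$ divides $l_{j+2}-l_j$.
\end{proof}

A nondegenerate $\Fqn$-linear code of length $m\ge n$ has a word of weight $n$ \cite[Proposition 3.11]{ABNR}. So the next theorem covers all three-weight codes of this kind.

\begin{thm}\label{t:three}
Let $0<a<b<n$. Let $N(m)$ be the largest value of $nk$ for which there is an $[m,k]_{q^n/q}$ rank-metric code with all nonzero weights in $\{n-b,n-a,n\}$.
\begin{enumerate}[$(i)$]
\item If neither $a$ nor $b$ divides $n$, then $N(m)=m+O(1)$.
\item If $a$ divides $b$ and $n$, and there is a cyclic $S_{q^a}(2,b/a,n/a)$, then
\[
(2+\eps)m-O(1)\le N(m)\le3m+O(1)
\]
for some $\eps>0$. For $b=2a$, where the Steiner system is trivial, $N(m)=3m+O(1)$.
\item In all other cases, $N(m)=2m+O(1)$.
\end{enumerate}
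\end{thm}
\begin{proof}
Let $\C$ be such a code, of dimension $N=nk$ over $\Fq$. Its coranks lie in $\{0,a,b\}$, so $N<3m+n^2$ by Theorem~\ref{t:sweights}.

Assume $N\ge m+n^2$, and put $T=\cl(\la1\ra_{\Fq})$. By invariance under $\F_{q^n}^*$, we have $\cl(\la x\ra_{\Fq})=xT$ for all $x\ne0$. So each closed subspace $S$ satisfies $ST\subseteq S$. In particular, $T$ is a subfield, and all closed subspaces are $T$-subspaces. The degree of $T$ is $a$ or $b$, so one of these numbers divides $n$.

Assume now $N\ge2m+n^2$. By Theorem~\ref{t:sweights}, $\{0\}$ is closed and $T=\F_{q^a}$. Moreover, each two-dimensional $T$-subspace $xT+yT$ lies in exactly one closed subspace of dimension $b$. So $a\mid b$, and these closed subspaces form a cyclic $S_{q^a}(2,b/a,n/a)$. This proves all the upper bounds.

For the lower bounds, let $d$ be a proper divisor of $n$. Apply Theorem~\ref{t:missing} over the ground field $\F_{q^d}$, with $\K=\Fqn$ and length $\lfloor m/d\rfloor$. Regarded over $\Fq$, the resulting code has length at most $m$, and its dimension and coranks are multiplied by $d$. Four choices are needed.
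\begin{itemize}
\item $d=1$ and $D=\{0\}$ give $N(m)\ge m-O(1)$.
\item If $d\in\{a,b\}$ divides $n$, then $D=\{0,1\}$ gives $N(m)\ge2m-O(1)$.
\item In case $(ii)$ with $b>2a$, $d=a$ and $D=\{0,1,b/a\}$ give $N(m)\ge(2+\eps)m-O(1)$.
\item In case $(ii)$ with $b=2a$, $d=a$ and $D=\{0,1,2\}$ give $N(m)\ge3m-O(1)$.\qedhere
\end{itemize}
\end{proof}

\section{Conclusions}\label{s:conclusions}

Up to a bounded number of exceptions, the fat points of a regular fat linear set are organized by a cyclic packing of $\Fqn$. The rank can exceed the scattered bound by $n$ or more only if this packing is a Steiner system. Corollary~\ref{c:equivalence} shows that the Steiner systems cannot be removed from the picture: any classification of three-weight rank-metric codes must decide the existence of cyclic $q$-Steiner systems.

Our results have three limitations. They say nothing about linear sets of rank $n$ on the projective line, where all fat points may be exceptional. In the exceptional case of Theorem~\ref{t:rank}, the two bounds have different leading coefficients. In the other case, the maximum rank is determined only up to an additive term of order $n$. The last two points lead to the following problems.

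\begin{problem}
Let $2<i<n$, and assume that a cyclic $S_q(2,i,n)$ exists. Determine $\limsup_{k\to\infty}M(k)/(nk)$, which lies in $(1/2,2/3]$. Is it always smaller than $2/3$?
\end{problem}

\begin{problem}
Let $3\le i\le n/2$. Is there an $(r,i)$-regular fat linear set of rank greater than $nk/2$ whose skeleton is not a Steiner system? By Theorem~\ref{t:realization} and its proof, it would have exceptional points.
\end{problem}

\end{document}
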